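\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Martin's Axiom With a Lopsided Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We show that Martin's Axiom is consistent with the existence of an $(\omega_1,\cc)$-gap in $P(\omega)/\mathrm{fin}$ and the nonexistence of $(\cc,\cc)$-gaps. Together with results of Kunen and Yorioka, this shows that all four combinations of these two kinds of gap are consistent with Martin's Axiom. We also produce the same configuration over any model of $\mathsf{PFA}$ without adding $\omega_1$-sequences. It follows that $\mathsf{BMM}^{++}$, even together with the Strong Reflection Principle, implies neither the Open Coloring Axiom nor the P-ideal dichotomy for ideals on $\omega_1$. \end{abstract}

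\maketitle

\section*{Introduction}

\noindent Write $x \subseteq^* y$ when $x \sm y$ is finite, and let $\kappa$ and $\lambda$ be infinite regular cardinals.

\begin{quote} A \emph{$(\kappa,\lambda)$-gap} consists of a strictly $\subseteq^*$-increasing sequence $(l_\xi \mid \xi<\kappa)$ and a strictly $\subseteq^*$-decreasing sequence $(u_\eta \mid \eta<\lambda)$ of subsets of $\omega$, with $l_\xi \subseteq^* u_\eta$ for all $\xi$ and $\eta$, which have no \emph{separator}. That is, no set $x$ satisfies $l_\xi \subseteq^* x \subseteq^* u_\eta$ for all $\xi$ and $\eta$. \end{quote}

\noindent Suppose that $\mathsf{MA}$ holds and $\cc=\omega_2$. Then there are $(\omega_1,\omega_1)$-gaps and $(\omega,\cc)$-gaps, and up to symmetry the only other types that can occur are $(\omega_1,\cc)$ and $(\cc,\cc)$. Kunen \cite{K} showed that $\mathsf{MA}$ is consistent with both of these occurring and with neither occurring; see \cite{B} and \cite{S}. Neither occurs under $\mathsf{PFA}$. Yorioka \cite{Y} built a model of $\mathsf{MA}$ with $(\cc,\cc)$-gaps and no $(\omega_1,\cc)$-gaps. This leaves one combination, which as far as we know has remained open.

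\begin{quote} Under $\mathsf{MA}+\neg\mathsf{CH}$, does the existence of an $(\omega_1,\cc)$-gap imply the existence of a $(\cc,\cc)$-gap? \end{quote}

\noindent We show that it does not, and that the answer stays the same when $\mathsf{MA}$ is replaced by the much stronger bounded forcing axioms. Recall that $\mathsf{BPFA}$ says that $(H(\omega_2),\in)$ is $\Sigma_1$-elementary in its counterpart in every proper forcing extension. The axiom $\mathsf{BMM}^{++}$ says the same of $(H(\omega_2),\in,\mathrm{NS})$ and stationary set preserving extensions. We write $\mathsf{SRP}$ for the Strong Reflection Principle and $(*)$ for Woodin's $\PP_{max}$ axiom.

\begin{thm} \label{main} \

\begin{enumerate}

\item If $\mathsf{ZFC}$ is consistent, then so is $\mathsf{MA}+\cc=\omega_2$ together with the statement that there is an $(\omega_1,\cc)$-gap and no $(\cc,\cc)$-gap.

\item Assume $\mathsf{PFA}$. There is a forcing extension with no new $\omega_1$-sequences in which $\mathsf{BPFA}$ holds, there is an $(\omega_1,\cc)$-gap, and there is no $(\cc,\cc)$-gap.

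\item If $\mathsf{MM}^{++}$ holds in the ground model, then the extension in \textup{(2)} also satisfies $\mathsf{BMM}^{++}$, $(*)$ and $\mathsf{SRP}$.

\end{enumerate}
\end{thm}

The model for (1) is a ccc extension, and its continuum can be made arbitrarily large. Both constructions rest on one observation. The natural poset $\F$ for filling an $(\omega_1,\cc)$-gap is a union of $\omega_1$ centered sets, so it cannot fill a $(\cc,\cc)$-gap. We may therefore always force with $\F$ \emph{before} making an unwanted gap indestructible, and the gap we wish to keep is then never at risk. The freezing of gaps, and the use of $\diamondsuit$ to catch their initial segments, are due to Kunen \cite{K}.

We now turn to the bounded forcing axioms. They imply the instances of the Open Coloring Axiom $\mathsf{OCA}$ for sets of size $\omega_1$, and the instances of the following dichotomy of Abraham and Todorcevic \cite{AT} for ideals with $\omega_1$ generators.

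\begin{quote} $\mathsf{PID}(\omega_1)$ asserts that for every P-ideal $\mathcal{I}$ of countable subsets of $\omega_1$, either some uncountable set has all of its countable subsets in $\mathcal{I}$, or $\omega_1$ is a countable union of sets with no infinite subset in $\mathcal{I}$. \end{quote}

\noindent Since they also imply $\cc=\omega_2$, as these principles tend to do, one may ask whether they give the two principles in full. They do not.

\begin{thm} \label{dich} If $\mathsf{MM}^{++}$ is consistent, then so is $\mathsf{BMM}^{++}+(*)+\mathsf{SRP}$ together with the failure of both $\mathsf{OCA}$ and $\mathsf{PID}(\omega_1)$. \end{thm}

Separating a bounded forcing axiom from a stronger principle by a forcing that leaves $H(\omega_2)$ fixed is a device used by Larson \cite{L} and Zoble \cite{Z}. Applying $\mathsf{PFA}$ to a longer iteration in order to find a lower bound for a filter goes back to Beaudoin \cite{Be}; see also \cite{KY}. The difficulty in our case is that the obvious forcing for adding the long side of the gap lets a density argument build an indestructible gap out of $\omega_1$ many of its terms. We prevent this by attaching promises to the conditions, somewhat as in \cite{AT}. A promise may refer to an \emph{arbitrary} $\sigma$-ideal, and in particular to one defined from the name we are trying to defeat.

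We begin with three lemmas on filling and freezing gaps and then give the ccc construction. After that we introduce promises, prove parts (2) and (3) of Theorem \ref{main}, and deduce Theorem \ref{dich}.

\section{Results}

Fix a strictly $\subseteq^*$-increasing sequence $(a_\xi \mid \xi<\omega_1)$ of subsets of $\omega$ with $a_0=\emptyset$. It will be the short side of the gap. Let $\A$ be the set of all finite modifications of its terms, so that $\A$ has size $\omega_1$ and is closed under finite unions. In any model, let
$$\U=\{c\subseteq\omega \mid a\subseteq^* c \text{ for all } a\in\A\}.$$
Call a nonempty $C\subseteq\U$ \emph{admissible} if it is closed under finite intersections and finite modifications. For such $C$ let
$$\F(C)=\{(a,c)\in\A\times C \mid a\subseteq c\},$$
where $(a',c')\leq(a,c)$ means $a\subseteq a'\subseteq c'\subseteq c$. This is a form of the usual poset for filling a gap. Conditions $(a,c)$ and $(a',c')$ are compatible exactly when $a\cup a'\subseteq c\cap c'$. In particular, conditions which share either coordinate form a centered set.

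\begin{lem} \label{fill} Let $C$ be admissible and let $d$ be the union of the first coordinates of a generic filter on $\F(C)$. Then $d\in\U$, we have $d\subseteq^* c$ for all $c\in C$, and $x\sm d$ is infinite for every $x\in\U$ in the ground model. \end{lem}

\begin{proof} We have $a\subseteq d\subseteq c$ for every $(a,c)$ in the filter. Any condition $(a,c)$ is extended by $(a\cup(a'\cap c),c)$ for $a'\in\A$, by $(a,a\cup(c\cap c'))$ for $c'\in C$, and by $(a,c\sm\{k\})$ for any $k$ in the infinite set $x\sm a$. \end{proof}

\noindent If $C$ is countable then $\F(C)$ is $\sigma$-centered. So under $\mathsf{MA}_{\omega_1}$ every countable subset of $\U$ has a $\subseteq^*$-lower bound in $\U$.

\begin{lem} \label{nofill} Let $C$ be admissible and let $\lambda>\omega_1$ be regular. Then $\F(C)$ adds no separator to a $(\lambda,\lambda)$-gap. \end{lem}

\begin{proof} Suppose $p$ forces that $\dot x$ separates $(l_\xi,u_\xi \mid \xi<\lambda)$. For each $\xi$ choose $p_\xi\leq p$ and $n_\xi$ such that $p_\xi$ forces $l_\xi\sm n_\xi\subseteq\dot x\sm n_\xi\subseteq u_\xi$. There is a cofinal $X\subseteq\lambda$ on which the first coordinate of $p_\xi$ is constant and $n_\xi$ has a constant value $n$. For $\xi,\eta\in X$ the conditions $p_\xi$ and $p_\eta$ are compatible, so $l_\xi\sm n\subseteq u_\eta$. Thus $\bigcup_{\xi\in X}(l_\xi\sm n)$ is a separator in the ground model. \end{proof}

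When the two sides of a gap have the same length, we arrange by finite changes that $l_\xi\subseteq u_\xi$ for all $\xi$. Call an uncountable set $X$ of indices \emph{frozen} if
$$l_\xi\cup l_\eta\not\subseteq u_\xi\cap u_\eta\quad\text{for all distinct }\xi,\eta\in X.$$
The pairs indexed by a frozen set have no separator. Indeed, if $x$ were one, then for some $n$ there would be distinct $\xi,\eta\in X$ with $l_\xi\cap n=l_\eta\cap n$ such that both $l_\xi\sm n\subseteq x\sm n\subseteq u_\xi$ and $l_\eta\sm n\subseteq x\sm n\subseteq u_\eta$. We include the short proof of the next lemma.

\begin{lem} \label{freeze} (Kunen \cite{K}) For every $(\omega_1,\omega_1)$-gap there is a ccc poset of size $\omega_1$ which adds a frozen set. \end{lem}

\begin{proof} Consider the finite $F\subseteq\omega_1$ whose elements pairwise satisfy the displayed relation, ordered by reverse inclusion. By the $\Delta$-system lemma, for the ccc it suffices to consider pairwise disjoint nonempty conditions $F_i$, $i<\omega_1$. Put $l'_i=\bigcap_{\xi\in F_i}l_\xi$ and $u'_i=\bigcup_{\xi\in F_i}u_\xi$. Modulo finite sets these are the terms of the gap with index $\min F_i$, and $l'_i\subseteq u'_i$. Since $\bigcup_i l'_i$ is not a separator, $l'_i\not\subseteq u'_j$ for some $i\neq j$, and then $F_i\cup F_j$ is a condition. By the ccc, some condition forces the union of the generic filter to be uncountable, and we restrict the poset below it. \end{proof}

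For the first construction we use finite support iterations $(\PP_\alpha,\dot\Q_\alpha)$ of the following form. The poset $\Q_0$ is trivial and $c_0=\omega$. For $\alpha>0$, let $C_\alpha$ be the set of finite modifications of the sets $c_\gamma$, $\gamma<\alpha$. Then
$$\Q_\alpha=\F(C_\alpha)*\dot\R_\alpha,$$
where $c_\alpha$ is the set added by $\F(C_\alpha)$ and $\dot\R_\alpha$ names an arbitrary ccc poset. By Lemma \ref{fill} the $c_\alpha$ are strictly $\subseteq^*$-decreasing, so each $C_\alpha$ is admissible.

\begin{lem} \label{iter} In any such iteration, $\PP_\alpha*\F(\dot C_\alpha)$ is ccc for every $\alpha>0$. \end{lem}

\begin{proof} We argue by induction on $\alpha$, so we may assume that $\PP_\alpha$ is ccc. Call a condition \emph{plain} if each of its $\F$-components, at a stage $\beta\leq\alpha$, is the canonical name for a pair
$$(a,\ (\dot c_\gamma\sm n)\cup s)$$
with $a\in\A$, $\gamma<\beta$ and $s\subseteq n<\omega$. We say that the condition \emph{mentions} $\gamma$ and $n$. The trivial component $(\emptyset,\omega)$ has this form with $\gamma=n=0$. An induction on the largest element of the support shows that the plain conditions are dense.

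Let $(p_i,(b_i,\dot e_i))$, $i<\omega_1$, be plain conditions. Let $S_i\subseteq\alpha$ be the finite set consisting of $0$, the support of $p_i$, and all the stages $\gamma$ that the $i$th condition mentions. We may assume that the $S_i$ form a $\Delta$-system. If $\beta_0$ is the largest element of the root, then the sets $S_i\sm(\beta_0+1)$ are pairwise disjoint. Choose $r_i\leq p_i\restriction(\beta_0+1)$ in $\PP_{\beta_0+1}$, and $m_i$ at least as large as every integer $n$ mentioned, such that $r_i$ forces
$$b_i\sm m_i\subseteq\dot c_{\beta_0}\quad\text{and}\quad \dot c_{\beta_0}\sm m_i\subseteq\dot c_\gamma\ \text{ for all }\gamma\in S_i\cap\beta_0.$$
As $\PP_{\beta_0+1}$ is ccc, there are $i\neq j$ such that $m_i=m_j=m$, such that $b_i\cap m=b_j\cap m$, and such that $r_i$ and $r_j$ have a common extension $r$.

Define $q$ as follows. Its restriction to $\beta_0+1$ is $r$. For $\beta\in S_i\sm(\beta_0+1)$, obtain $q(\beta)$ from $p_i(\beta)$ by replacing the set $a$ in its $\F$-component with $a\cup(b_j\sm m)$. For $\beta\in S_j\sm(\beta_0+1)$ do the same with $i$ and $j$ exchanged. Elsewhere $q$ is trivial.

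We check by induction on $\beta\in(\beta_0,\alpha]$ that $q\restriction\beta$ is a condition below $p_i\restriction\beta$ and $p_j\restriction\beta$ which forces
$$b_j\sm m\subseteq\dot c_\gamma\ \text{ for }\gamma\in S_i\cap\beta,\qquad b_i\sm m\subseteq\dot c_\gamma\ \text{ for }\gamma\in S_j\cap\beta.$$
For $\beta=\beta_0+1$ this holds by the choice of $r_i$ and $r_j$. Suppose it holds at $\beta\in S_i$, and let $(a,(\dot c_\gamma\sm n)\cup s)$ be the $\F$-component of $p_i(\beta)$. Then $\gamma\in S_i\cap\beta$ and $n\leq m$. So $q\restriction\beta$ forces that the modified component is a condition extending the old one, and the modified component forces $b_j\sm m\subseteq\dot c_\beta$. The case $\beta\in S_j$ is symmetric, and the other steps are immediate.

In particular $q$ forces $b_j\sm m\subseteq\dot e_i$. It also forces $b_j\cap m=b_i\cap m\subseteq\dot e_i$, hence $b_j\subseteq\dot e_i$. In the same way it forces $b_i\subseteq\dot e_j$. So the $i$th and $j$th conditions are compatible. \end{proof}

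The next theorem gives part (1) of Theorem \ref{main}. In $L$ its hypothesis holds for every regular $\kappa\geq\omega_2$ which is not the successor of a cardinal of countable cofinality.

\begin{thm} \label{ccc} Suppose that $\kappa\geq\omega_2$ is regular, that $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$, and that $\diamondsuit$ holds on $\{\alpha<\kappa \mid \mathrm{cf}(\alpha)=\omega_1\}$. Then some ccc poset forces that $\mathsf{MA}$ holds, that $\cc=\kappa$, that there is an $(\omega_1,\kappa)$-gap, and that there is no $(\kappa,\kappa)$-gap. \end{thm}

\begin{proof} We define an iteration of length $\kappa$ of the above form, with each $\R_\alpha$ of size less than $\kappa$. It is ccc by Lemma \ref{iter}. At stages whose cofinality is not $\omega_1$, the poset $\R_\alpha$ is supplied by the usual bookkeeping for $\mathsf{MA}$. It is replaced by the trivial poset if it is not ccc in $V[G_\alpha][c_\alpha]$.

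At a stage $\alpha$ of cofinality $\omega_1$, we read the $\alpha$th term of the diamond sequence as a $\PP_\alpha$-name for a sequence $(l_\xi,u_\xi \mid \xi<\alpha)$. Suppose that in $V[G_\alpha][c_\alpha]$ its restriction to some cofinal set of order type $\omega_1$ is a gap. Then $\R_\alpha$ is the poset of Lemma \ref{freeze} for such a restriction. Otherwise $\R_\alpha$ is trivial.

Let $G\subseteq\PP_\kappa$ be generic. As usual, $V[G]$ satisfies $\mathsf{MA}$ and $\cc=\kappa$. Each $x\in\U$ of $V[G]$ lies in some $V[G_\alpha]$, and then $x\not\subseteq^* c_\alpha$ by Lemma \ref{fill}. So the sets $a_\xi$ and $c_\alpha$ form an $(\omega_1,\kappa)$-gap.

Suppose that $(l_\xi,u_\xi \mid \xi<\kappa)$ is a gap in $V[G]$, and put $L_\alpha=\{(l_\xi,u_\xi) \mid \xi<\alpha\}$. By a \emph{countable name} we mean a countable set of pairs $(k,p)$, with $k<\omega$ and $p$ a condition, read as a name for a subset of $\omega$. By Lemma \ref{nofill} the following holds in $V[G]$.

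\begin{quote} For every $p\in\F(C_\kappa)$ and every countable name $\dot x$, there are $p'\leq p$ and $(l,u)\in L_\kappa$ such that $p'$ forces $l\not\subseteq^*\dot x$ or $p'$ forces $\dot x\not\subseteq^* u$. \end{quote}

\noindent This is a first order property of $(H(\omega_1)^{V[G]},\in,\A,C_\kappa,L_\kappa)$. The sets $H(\omega_1)^{V[G_\alpha]}$ have size less than $\kappa$, increase continuously at limits of uncountable cofinality, and have union $H(\omega_1)^{V[G]}$. So there is a club, which by the ccc we may take in $V$, such that for each $\alpha$ of cofinality $\omega_1$ in it,
$$(H(\omega_1)^{V[G_\alpha]},\in,\A,C_\alpha,L_\alpha)\prec(H(\omega_1)^{V[G]},\in,\A,C_\kappa,L_\kappa).$$
Choose such an $\alpha$ at which the diamond sequence guesses a $\PP_\alpha$-name for $(l_\xi,u_\xi \mid \xi<\alpha)$. In $V[G_\alpha]$ the poset $\F(C_\alpha)$ is ccc, so every name for a subset of $\omega$ is equivalent to a countable one. By elementarity, $(l_\xi,u_\xi \mid \xi<\alpha)$ has no separator in $V[G_\alpha][c_\alpha]$. Hence $\R_\alpha$ adds a frozen subset of $\alpha$. This is impossible, since $l_\alpha$ separates the pairs with index below $\alpha$. \end{proof}

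To obtain the bounded forcing axioms we add the long side of the gap without adding subsets of $\omega_1$. By a \emph{$\sigma$-ideal} we mean a nonempty family of subsets of $\A$ closed under subsets and countable unions. It need not be proper, and it need not contain the singletons. For $c\subseteq\omega$, $b\in\A$ and $n<\omega$, let
$$N(c,b,n)=\{a\in\A \mid a\cap n=b\cap n\text{ and }a\subseteq b\cup c\}.$$

\begin{quote} A \emph{promise} is a pair $(\K,b)$, where $\K$ is a $\sigma$-ideal and $b\in\A$. A set $c\in\U$ \emph{keeps} this promise if $N(c,b,n)\notin\K$ for every $n$. \end{quote}

\noindent The sets $N(c,b,n)$ decrease with $n$. We will use three simple facts about them.

\begin{enumerate}

\item[(a)] If $c\subseteq^* c'$, then $N(c,b,n)\subseteq N(c',b,n)$ for all large $n$. So $c'$ keeps every promise that $c$ keeps.

\item[(b)] If $c$ keeps $(\K,b)$ and $b\subseteq c$, then $\{a\in\A \mid a\subseteq c\}\notin\K$.

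\item[(c)] If $b\sm n\subseteq c$, then $N(c,b,n)$ contains $b$ and depends only on $c$, $n$ and $b\cap n$.

\end{enumerate}

\begin{lem} \label{most} If $c\in\U$ and $\K$ is a $\sigma$-ideal, then the set $E$ of all $b\in\A$ such that $c$ does not keep $(\K,b)$ belongs to $\K$. \end{lem}

\begin{proof} For $b\in E$ choose $n$ so large that $N(c,b,n)\in\K$ and $b\sm n\subseteq c$. By (c), only countably many sets $N(c,b,n)$ arise in this way, and they cover $E$. \end{proof}

\begin{lem} \label{bound} Assume $\mathsf{MA}_{\omega_1}$. Let $C$ be admissible of size at most $\omega_1$, and suppose $d_0\in\U$ is a $\subseteq^*$-lower bound for $C$. Let $\X$ be a set of at most $\omega_1$ promises, each kept by every member of $C$. Then $C$ has a $\subseteq^*$-lower bound $d\in\U$ which keeps every promise in $\X$. Given an infinite set $z$ disjoint from $d_0$, we can also arrange that $z\sm d$ is infinite. \end{lem}

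\begin{proof} Consider the pairs $(e,c)$ with $e\subseteq c\in C$ and $e\subseteq^* d_0$, ordered as in $\F(C)$. For each such pair there is an $n$ with $e\sm n\subseteq d_0\sm n\subseteq c$. Pairs with the same $n$ and the same $e\cap n$ form a centered set, so the poset is $\sigma$-centered. As in Lemma \ref{fill}, it is dense to have $a\subseteq^* e$ for a given $a\in\A$, to have $c\subseteq^* c'$ for a given $c'\in C$, and to have $z\sm n\not\subseteq c$ for a given $n$.

Given $(\K,b)\in\X$ and $n$, it is also dense to have $N(e,b,n)\notin\K$. To see this, fix a condition $(e,c)$. The set $N(c,b,n)$ is not in $\K$, and it is the union over $k<\omega$ of the sets
$$N_k=\{a\in N(c,b,n) \mid a\sm k\subseteq d_0\}.$$
So some $N_k$ is not in $\K$. Let $e'=e\cup(c\cap\bigcup N_k)$. Then $(e',c)$ is a condition below $(e,c)$, and $N_k\subseteq N(e',b,n)$.

Take a filter meeting these $\omega_1$ dense sets, and let $d$ be the union of its first coordinates. \end{proof}

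Let $\Q$ be the set of pairs $q=(c_q,\X_q)$, where $c_q\in\U$ and $\X_q$ is a set of at most $\omega_1$ promises kept by $c_q$. Put $q'\leq q$ if $c_{q'}\subseteq^* c_q$ and $\X_{q'}\supseteq\X_q$.

\begin{lem} \label{Q} Assume $\mathsf{MA}_{\omega_1}$.

\begin{enumerate}

\item Let $H\subseteq\Q$ be directed and of size at most $\omega_1$. If $\{c_q \mid q\in H\}$ has a $\subseteq^*$-lower bound in $\U$, then $H$ has a lower bound in $\Q$. In particular this holds for countable $H$, so $\Q$ is $\sigma$-closed.

\item For every $x\in\U$, the set of $q$ with $x\not\subseteq^* c_q$ is dense.

\end{enumerate}
\end{lem}

\begin{proof} For (1), let $C$ be the admissible family generated by the sets $c_q$, $q\in H$, and let $\X=\bigcup_{q\in H}\X_q$. By directedness and (a), every member of $C$ keeps every promise in $\X$. If $d$ is given by Lemma \ref{bound}, then $(d,\X)$ is a lower bound for $H$.

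For (2), fix $q$. By $\mathsf{MA}_{\omega_1}$ there is an infinite $z\subseteq x$ almost disjoint from every $a_\xi$. Apply Lemma \ref{bound} to the finite modifications of $c_q$, with $d_0=c_q\sm z$ and $\X=\X_q$. Then $(d,\X_q)\leq q$ and $x\not\subseteq^* d$. \end{proof}

If $G\subseteq\Q$ is generic, then $C_G=\{c \mid (c,\emptyset)\in G\}$ is admissible. We write $\F$ for $\F(C_G)$. The promises were introduced for the sake of the following lemma.

\begin{lem} \label{key} Assume $\mathsf{MA}_{\omega_1}$. Then $\Q$ forces that $\F$ is ccc. \end{lem}

\begin{proof} Suppose that $q_0$ forces the conditions $(\dot b_i,\dot e_i)$, $i<\omega_1$, to be pairwise incompatible. We work below $q_0$. Say that $q$ \emph{offers} $(a,c)$ \emph{at} $i$ if $c_q\subseteq^* c$ and $q$ forces $(\dot b_i,\dot e_i)=(a,c)$. Since $\Q$ adds no reals, for each $i$ the conditions that offer some pair at $i$ are dense. Say that $q$ \emph{excludes} $b$ if it forces $\dot b_i\neq b$ for all $i$.

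\begin{claim} \label{cover} For every $q$ and every $K\subseteq\A$, there are $q^*\leq q$ and a countable set $Z$ of triples $(q',i,c)$ with the following properties.

\begin{enumerate}

\item If $(q',i,c)\in Z$, then $q'\leq q$ and $q'$ offers $(a,c)$ at $i$ for some $a\in K$.

\item Each $b\in K$ is either excluded by $q^*$ or contained in $c$ for some $(q',i,c)\in Z$.

\end{enumerate}
\end{claim}

\begin{proof} Let $\K$ be the $\sigma$-ideal generated by the sets $\{a\in\A \mid a\subseteq c\}$, where $c$ ranges over the third terms of all triples as in (1). Let $E$ be the set of $b$ such that $c_q$ does not keep $(\K,b)$. By Lemma \ref{most}, $E$ is covered by countably many of the generators. Let $Z$ consist of one triple for each of these, and put
$$q^*=(c_q,\ \X_q\cup\{(\K,b) \mid b\in\A\sm E\}).$$
The members of $K\cap E$ satisfy the second alternative in (2). Suppose that $b\in K\sm E$ is not excluded by $q^*$. Then some $q'\leq q^*$ offers a pair $(b,c)$. By (a), $c$ keeps $(\K,b)$. By (b), $\{a\in\A \mid a\subseteq c\}\notin\K$. But this set is one of the generators of $\K$. \end{proof}

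\noindent Let $M$ be a countable elementary submodel of a large $H(\theta)$ containing all of these objects, and let $\delta=M\cap\omega_1$. Suppose that $K\in M$ and $b\in K\subseteq\A$, where $b$ need not belong to $M$. Let $D(b,K)$ be the set of $q\in\Q\cap M$ such that either

\begin{itemize}

\item $q$ excludes $b$, or

\item $q$ offers, at some $i<\delta$, a pair $(a,c)$ with $a\in K$ and $b\subseteq c$.

\end{itemize}

\noindent This set is dense in $\Q\cap M$. For if $q\in M$, then the condition $q^*$ and the set $Z$ of Claim \ref{cover} can be found in $M$, and then $Z\subseteq M$. By $\mathsf{MA}_{\omega_1}$ there is a filter $g$ on the countable poset $\Q\cap M$ which contains $q_0$ and meets all of the sets $D(b,K)$.

Let $B$ be the set of $b\in\A$ that no member of $g$ excludes. For $b\in B$, let $Y_b$ be the set of $a$ such that some member of $g$ offers, at some $i<\delta$, a pair $(a,c)$ with $b\subseteq c$. Let $\K_b$ be the $\sigma$-ideal of sets disjoint from $Y_b$.

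If $q\in g$ and $b\in B$, then $c_q$ keeps $(\K_b,b)$. Indeed, when $n$ is so large that $b\sm n\subseteq c_q$, the set $K=N(c_q,b,n)$ contains $b$ and belongs to $M$, by (c). Since $g$ meets $D(b,K)$, the set $K$ meets $Y_b$. It follows that
$$\{(c_q,\ \X_q\cup\{(\K_b,b) \mid b\in B\}) \mid q\in g\}$$
is a countable directed subset of $\Q$. By Lemma \ref{Q} it has a lower bound $r$, and we may assume that $r$ offers a pair $(b,c)$ at $\delta$.

Since $r$ extends every member of $g$, we have $b\in B$. So $c$ keeps $(\K_b,b)$, and by (b) there is an $a\in Y_b$ with $a\subseteq c$. Some member of $g$ offers, at some $i<\delta$, a pair $(a,c')$ with $b\subseteq c'$. Now $a\cup b\subseteq c\cap c'$, so $r$ forces that the $i$th and $\delta$th conditions are compatible. This is a contradiction. \end{proof}

\begin{thm} \label{FA} Assume $\mathsf{PFA}$ and let $G\subseteq\Q$ be generic. Then $V[G]$ has no new $\omega_1$-sequences of ordinals. In $V[G]$, if $\dot\R$ is an $\F$-name for a proper poset, then any $\omega_1$ dense subsets of $\F*\dot\R$ are met by a filter. If $\mathsf{MM}$ holds in $V$, the same is true when $\dot\R$ names a stationary set preserving poset. \end{thm}

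\begin{proof} By Lemmas \ref{Q} and \ref{key}, the iteration $\mathbb{S}=\Q*\dot\F*\dot\R$ is proper, or stationary set preserving in the last case. We pass to the dense set of conditions $(q,(a,c),\dot r)$ in which $a$ and $c$ are actual sets and $c$ is a finite modification of $c_q$. To get such a condition, first extend $q$ to decide the second coordinate $(a,c)$ and to satisfy $c_q\subseteq^* c$. Then replace $c$ with $a\cup(c\cap c_q)$.

Fix $q_0\in\Q$ and dense open sets $D_\nu\subseteq\mathbb{S}$ for $\nu<\omega_1$. The forcing axiom gives a directed set $H\subseteq\mathbb{S}$ of size at most $\omega_1$, with first coordinates below $q_0$, which meets every $D_\nu$ and contains, for each $\xi$, a condition with $a_\xi\subseteq^* a$. Let $d_0$ be the union of the sets $a$ occurring in $H$. Then $d_0\in\U$. By directedness, $d_0\subseteq c\subseteq^* c_q$ for every $(q,(a,c),\dot r)\in H$. So by Lemma \ref{Q} there is a $q^*\leq q_0$ below all first coordinates of members of $H$.

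Taking $\dot\R$ trivial, we see that the intersection of $\omega_1$ dense open subsets of $\Q$ is dense. This gives the first assertion. For the others, let $\dot E_\nu$, $\nu<\omega_1$, be $\Q$-names for dense open subsets of $\F*\dot\R$. Let $D_\nu$ consist of the conditions whose first coordinate forces the rest into $\dot E_\nu$. Then $q^*$ forces that the remaining coordinates of the members of $H$ form a directed set meeting every $\dot E_\nu$. \end{proof}

\noindent Parts (2) and (3) of Theorem \ref{main} are contained in the next theorem.

\begin{thm} \label{model} Assume $\mathsf{PFA}$ and let $G\subseteq\Q$ be generic. Then in $V[G]$

\begin{enumerate}

\item $\mathsf{BPFA}$ holds and $\cc=\omega_2$,

\item $(a_\xi \mid \xi<\omega_1)$ is the short side of an $(\omega_1,\omega_2)$-gap, and

\item there is no $(\omega_2,\omega_2)$-gap.

\end{enumerate}

\noindent If $\mathsf{MM}^{++}$ holds in $V$, then $\mathsf{BMM}^{++}$, $(*)$ and $\mathsf{SRP}$ hold in $V[G]$. \end{thm}

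\begin{proof} By Theorem \ref{FA}, the structure $(H(\omega_2),\in,\mathrm{NS})$ is the same in $V$ and $V[G]$. Since $\Q$ is proper, a proper or stationary set preserving extension of $V[G]$ is an extension of $V$ of the same kind. So $\mathsf{BPFA}$ and $\mathsf{BMM}^{++}$ pass from $V$ to $V[G]$. The axiom $(*)$ follows from $\mathsf{MM}^{++}$ by \cite{AS}, and it depends only on $L(P(\omega_1))$, which is unchanged.

For (2), suppose that $T\subseteq C_G$ has size at most $\omega_1$. Then $T\in V$. Below a condition forcing $T\subseteq C_G$, each of the sets $\{q \mid c_q\subseteq^* c\}$, $c\in T$, is dense open, and hence so is their intersection. So $T$ has a $\subseteq^*$-lower bound in $C_G$. By Lemma \ref{Q}(2), $C_G$ itself has no lower bound in $\U$. As $|C_G|\leq\omega_2$, there is a strictly $\subseteq^*$-decreasing sequence of length $\omega_2$ which is coinitial in $C_G$. It forms a gap with the $a_\xi$.

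For (3), suppose that $(l_\xi,u_\xi \mid \xi<\omega_2)$ is a gap in $V[G]$. It has no separator after forcing with $\F$, by Lemma \ref{nofill}. It still has none after we go on to collapse $\omega_2$ to $\omega_1$ with countable conditions. In the resulting model a cofinal subsequence is an $(\omega_1,\omega_1)$-gap, and we force once more to add a frozen set for it. The last two steps form a proper poset $\R$. Apply Theorem \ref{FA} to the dense sets which decide the successive elements of the frozen set. This gives, in $V[G]$, a frozen set $X\subseteq\omega_2$ of size $\omega_1$. But if $\zeta<\omega_2$ is above $X$, then $l_\zeta$ separates the pairs indexed by $X$.

Finally, assume $\mathsf{MM}$ in $V$. We use the formulation of $\mathsf{SRP}$ due to Feng and Jech \cite{FJ}: for regular $\theta\geq\omega_2$, every projective stationary $\mathcal{S}\subseteq[H(\theta)]^\omega$ contains a continuous $\in$-chain of elementary submodels of length $\omega_1$. Fix such an $\mathcal{S}$ in $V[G]$. Since $\F$ is ccc, $\mathcal{S}$ remains a projective stationary subset of $[H(\theta)^{V[G]}]^\omega$ after forcing with $\F$. There the poset $\R$ for shooting a continuous chain through $\mathcal{S}$ preserves stationary subsets of $\omega_1$ \cite{FJ}. The generic chain exhausts $H(\theta)^{V[G]}$, so on a club it is a continuous $\in$-chain $(N_\nu \mid \nu<\omega_1)$ of elementary submodels.

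Each $N_\nu$ lies in $\mathcal{S}\subseteq V[G]$. In $V[G]$ fix an enumeration of each member of $\mathcal{S}$ in length $\omega$. Apply Theorem \ref{FA} to the dense sets which decide $N_\nu$, together with those which decide, for limit $\nu$ and $k<\omega$, an index $\mu<\nu$ such that $N_\mu$ contains the $k$th element of $N_\nu$. The values decided by the filter form the required chain in $V[G]$. \end{proof}

Todorcevic showed that $\mathsf{OCA}$ rules out $(\omega_1,\omega_2)$-gaps \cite[Theorem 8.6]{T}. So Theorem \ref{dich} follows from Theorem \ref{model} and the next lemma, which uses the ideal associated with a gap in \cite{AT}.

\begin{lem} If there is an $(\omega_1,\omega_2)$-gap, then $\mathsf{PID}(\omega_1)$ fails. \end{lem}

\begin{proof} Let $(l_\xi \mid \xi<\omega_1)$ and $(u_\eta \mid \eta<\omega_2)$ form a gap, and let $f_\eta(\xi)$ be the least $n$ with $l_\xi\sm n\subseteq u_\eta$. Let $\mathcal{I}$ consist of the countable $x\subseteq\omega_1$ on which some $f_\eta$ is finite-to-one. If $f_\eta$ is finite-to-one on $x$, then so is $f_{\eta'}$ for every $\eta'>\eta$, because $u_{\eta'}\subseteq^* u_\eta$. So for any $x_k\in\mathcal{I}$, $k<\omega$, a single $\eta$ works for all $k$, and
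$$\bigcup_{k<\omega}\{\xi\in x_k \mid f_\eta(\xi)\geq k\}$$
is a member of $\mathcal{I}$ which almost contains every $x_k$. Thus $\mathcal{I}$ is a P-ideal.

Let $X\subseteq\omega_1$ be uncountable. If $X\cap\delta\in\mathcal{I}$ for all $\delta<\omega_1$, then one $\eta$ works for all $\delta$. Then $f_\eta$ is finite-to-one on $X$, which is absurd. If $X$ has no infinite subset in $\mathcal{I}$, then every $f_\eta$ is bounded on $X$, and so $\bigcup_{\xi\in X}l_\xi$ separates the gap. Hence both alternatives of the dichotomy fail. \end{proof}

\end{document}
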